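\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\title{A short proof of the $C^0$-rigidity of characteristics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Opshtein's theorem that symplectic homeomorphisms
respect the characteristics of smooth hypersurfaces. It consists of one direct
application of the non-squeezing theorem, to a ball inscribed in an ellipsoid.
\end{abstract}

\section*{Introduction}

By the Eliashberg--Gromov theorem, symplectic diffeomorphisms form a
$C^0$-closed subset of all diffeomorphisms. One is thus led to study the
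homeomorphisms they approximate. Here a homeomorphism $M\to M'$ is called
\emph{symplectic} if, on every relatively compact open subset of $M$, it is a
uniform limit of symplectic embeddings. This includes every homeomorphism which
is a $C^0$-limit of symplectic diffeomorphisms. The \emph{characteristics} of a
smooth hypersurface $S\subset(M,\om)$ are the leaves of the line field
$\ker\om|_{TS}$. Although they are defined through derivatives, Opshtein
\cite{Op} proved that they are $C^0$-invariants.

\begin{thm}\label{main}
Let $\phi:(M,\om)\to(M',\om')$ be a symplectic homeomorphism, and let
$S\subset M$ and $S'\subset M'$ be smooth hypersurfaces with $\phi(S)=S'$. Then
$\phi$ maps each characteristic of $S$ onto a characteristic of $S'$.
\end{thm}

The hypersurfaces need not be closed or coorientable. We know of three earlier
proofs. Opshtein constructs \emph{symplectic hammers}, isotopies which push $S$
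to opposite sides near two given points, and characterizes the pairs of points
between which hammers exist. For this he dents a ball with a hammer, moves the
dented ball off the boundary of a cylinder by a theorem of Sullivan \cite{Su},
and contradicts non-squeezing. Humili\`ere, Leclercq and Seyfaddini \cite{HLS}
use Lagrangian spectral invariants and a uniqueness theorem for continuous
Hamiltonians. Usher \cite{Us} shortens their proof by means of an
energy--capacity inequality for Lagrangian submanifolds, and sketches the
statement about leaves at the end of his section 2. These last two works cover
all coisotropic submanifolds, while this note only concerns hypersurfaces.

Our proof needs no hammers, no theorem of Sullivan, no displacement step and no
Lagrangian invariants. It rests on one observation: \emph{a symplectic
homeomorphism of a long ellipsoid must preserve the shortest closed
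characteristic}, since otherwise it would squeeze the inscribed ball. So the
isotopy used to test $\phi$ need not deform $S$ at all, and the flow of a cut-off
defining function of $S$ will do.

Several ingredients are borrowed. The plan of conjugating a compactly supported
isotopy by $\phi$, and transplanting it to a model where non-squeezing applies,
is that of \cite{Op}. The same ellipsoid appears in \cite[\S3.1]{Op}, where it
carries a hammer. Flows of Hamiltonians vanishing on the submanifold are central
in \cite{HLS,Us}. What we have not found in the literature is the use of the
observation above to remove the intermediate steps. The argument also gives
Opshtein's one-sided version of the theorem \cite[Theorem 3]{Op}.

\begin{thm}\label{onesided}
Let $U\subset M$ and $U'\subset M'$ be smoothly bounded open sets, and let
$\phi:\overline U\to\overline{U'}$ be a homeomorphism which restricts to a
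symplectic homeomorphism $U\to U'$. Then $\phi$ maps each characteristic of
$\partial U$ onto a characteristic of $\partial U'$.
\end{thm}

We quote two classical results, both also used in \cite{Op}. Write
$B(r)\subset\C^n$ and $D(r)\subset\C$ for the open ball and disc of radius $r$.
\begin{description}
\item[Non-squeezing \cite{Gr}.] If $B(r)$ embeds symplectically into
$D(R)\times\C^{n-1}$, then $r\leq R$.
\item[Darboux's theorem {\cite[\S43]{Ar}}.] If $h(p)=0$ and $dh(p)\neq0$, then
$h$ is one of the coordinates of a symplectic chart centred at $p$. Hence any two
germs of hypersurfaces in symplectic $2n$-manifolds, each with a chosen side, are
symplectomorphic.
\end{description}

Section \ref{slide} reduces theorem \ref{main} to a proposition about the
ellipsoid, which is proved in section \ref{proofprop}. Section \ref{side} treats
theorem \ref{onesided}.

\section{Sliding along a characteristic.}\label{slide}

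In coordinates $(z_1,z')\in\C\times\C^{n-1}$, put
$$
B:=\{|z_1|^2+|z'|^2\leq1\},\qquad
E:=\{|z_1|^2+\tfrac14|z'|^2\leq1\},\qquad e:=(1,0).
$$
Then $B\subset E$, and
$$
C:=B\cap\partial E=\{|z_1|=1,\ z'=0\}
$$
is a circle through $e$. It is an orbit of the Hamiltonian
$|z_1|^2+\frac14|z'|^2$, hence a characteristic of $\partial E$.

\begin{prop}\label{key}
Let $\theta:B\to E$ be a continuous map which, on each $B(r)$ with $r<1$, is a
uniform limit of symplectic embeddings into $\C^n$. Then $e\in\theta(B)$.
\end{prop}

We shall apply this to a smooth flow conjugated by $\phi$. That such a conjugate
can be approximated is standard (compare \cite[\S1.5]{BO}); we include the
verification.

\begin{lemma}\label{conj}
Let $V$ be a symplectic $2n$-manifold and $\psi$ a symplectomorphism of $V$ with
compact support $K$. Let $\phi$ be a homeomorphism from $V$ onto an open subset
of $\C^n$ which is a uniform limit of symplectic embeddings $\phi_k:V\to\C^n$.
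Then $\theta:=\phi\psi\phi^{-1}$, extended by the identity outside $\phi(V)$, is
a uniform limit of symplectomorphisms of $\C^n$.
\end{lemma}

\begin{proof}
Extended by the identity, $\theta_k:=\phi_k\psi\phi_k^{-1}$ is a
symplectomorphism of $\C^n$. At a point $z=\phi_k(x)$ we have
$$
|\theta_k(z)-\theta(z)|\leq|\phi_k(\psi(x))-\phi(\psi(x))|
+|\theta(\phi(x))-\theta(\phi_k(x))|,
$$
which tends to $0$ uniformly in $x$ because $\theta$ is uniformly continuous.
Outside $\phi_k(V)\cup\phi(K)$ both maps are the identity. It remains to see that
$\phi(K)\subset\phi_k(V)$ for large $k$. Given $x\in K$, take a compact
neighbourhood $Q$ of $x$ and an open ball $N$ around $\phi(x)$ at positive
distance from $\phi(\partial Q)$. For large $k$, the connected set $N$ contains
$\phi_k(x)$ and misses the boundary $\phi_k(\partial Q)$ of $\phi_k(Q)$, so
$N\subset\phi_k(Q)$. Finitely many such balls cover $\phi(K)$.
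\end{proof}

\begin{proof}[Proof of theorem \ref{main} (assuming proposition \ref{key})]
Fix $p\in S$. By Darboux's theorem, identify a neighbourhood of $\phi(p)$ with an
open set $W\subset\C^n$, so that $\phi(p)=e$ and $S'\cap W=\partial E\cap W$.
Choose a relatively compact open neighbourhood $V$ of $p$, with
$\phi(\overline V)\subset W$, in which $S$ is the regular zero set of a function
$h$. Take $\beta\in C_c^\infty(V)$ with $\beta(p)=1$, and let $\psi_t$ be the
Hamiltonian flow of $\beta h$. Along $S\cap V$ we have $X_{\beta h}=\beta X_h$.
So $\psi_t$ preserves $S\cap V$, and for small $\eps$ the path $\psi_t(p)$,
$|t|<\eps$, parametrizes an arc of the characteristic through $p$.

Extend $\theta_t:=\phi\psi_t\phi^{-1}$ by the identity outside $\phi(V)$. This
homeomorphism of $\C^n$ preserves $\partial E$ and has compact support, so it
preserves $E$. By lemma \ref{conj}, proposition \ref{key} applies to
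$\theta_{-t}$ and gives $e\in\theta_{-t}(B)$, that is, $\theta_t(e)\in B$.
Therefore
\begin{equation}\label{onC}
\phi(\psi_t(p))=\theta_t(e)\in B\cap\partial E=C\qquad\text{for all }t.
\end{equation}

An injective continuous path from an open interval to the circle $C$ has open
image. So \eqref{onC} says that $\phi$ maps every small open arc of
characteristic around $p$ homeomorphically onto an open arc of characteristic
around $\phi(p)$. Since $p$ is arbitrary, the bijection $\phi:S\to S'$ is a
homeomorphism for the leaf topologies. It therefore matches their connected
components, which are the characteristics.
\end{proof}

Note that the approximations of $\phi$ were only used near $p$. Theorem
\ref{main} thus holds even if $\phi$ is only locally a limit of symplectic
embeddings.

\section{Proof of proposition \ref{key}.}\label{proofprop}

The point is that $e$ is the only point of $E$ where $\re z_1\geq1$. A compact
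subset of $E$ which misses $e$ therefore casts a shadow of area less than $\pi$
on the $z_1$-plane.

Suppose that $e\notin\theta(B)$. By compactness there is $a\in(0,1)$ such that
$\re z_1<a$ on $\theta(B)$. For every $\eta>0$, the compact set $\theta(B)$ then
lies in the open set $\Delta\times\C^{n-1}$, where
$$
\Delta:=\{w\in\C\ :\ |w|<1+\eta,\ \re w<a\}.
$$
Fix $\eta$ so small that $\Delta$ has area $\pi R^2$ with $R<1$. Then $\Delta$ is
symplectomorphic to $D(R)$. Indeed, both have the form
$\{x_0<x<x_1,\ |y|<g(x)\}$ with $g$ smooth and positive, and the area-preserving
map
$$
(x,y)\longmapsto\Big(\int_{x_0}^x2g,\ \frac{y}{2g(x)}\Big)
$$
identifies each of them with the rectangle $(0,\pi R^2)\times(-\frac12,\frac12)$.

Now take $r\in(R,1)$. A symplectic embedding of $B(r)$ close enough to $\theta$
has its image in $\Delta\times\C^{n-1}\cong D(R)\times\C^{n-1}$. This contradicts
the non-squeezing theorem.\qed

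\section{Homeomorphisms defined on one side.}\label{side}

Proposition \ref{key} asks for approximations only in the interior of $E$, so
theorem \ref{onesided} costs just one more cut-off.

\begin{proof}[Proof of theorem \ref{onesided}]
Fix $p\in\partial U$, and choose a chart $W$ with $\phi(p)=e$ and
$U'\cap W=\operatorname{int}E\cap W$. Choose an open neighbourhood $V$ of $p$ in
$M$, with $\phi(V\cap\overline U)\subset W$, in which $\partial U$ is the regular
zero set of a function $h$. Define $\beta$ and $\psi_t$ as before, and let $K$ be
the support of $\beta$. The flow $\psi_t$ preserves $V\cap\partial U$, hence also
$V\cap U$. So $\theta_t:=\phi\psi_t\phi^{-1}$, extended by the identity outside
$\phi(V\cap\overline U)$, is a flow of homeomorphisms of $E$ preserving
$\partial E$.

Fix $t$ and $r<1$. The set
$A:=\{x\in K\cap\overline U:\phi(x)\in\overline{B(r)}\}$ is a compact subset of
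$V\cap U$, and so is $A':=\bigcup_{|s|\leq|t|}\psi_s(A)$. Take
$\chi\in C_c^\infty(V\cap U)$ equal to $1$ near $A'$, and let $\psi$ be the
time-$t$ map of $\chi\beta h$. It agrees with $\psi_t$ on $A$, and both maps are
the identity outside $K$. Hence $\phi\psi\phi^{-1}$, extended by the identity,
agrees with $\theta_t$ on $B(r)$. Lemma \ref{conj}, applied on a relatively
compact neighbourhood of $\operatorname{supp}\chi$ in $V\cap U$, now shows that
$\theta_t|_{B(r)}$ is a uniform limit of symplectic embeddings.

Proposition \ref{key} thus applies to every $\theta_t$. We obtain \eqref{onC},
and conclude as for theorem \ref{main}.
\end{proof}

\end{document}
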